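\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}}

\begin{document}

\title[Area asymptotics via Jensen's formula]{Area asymptotics for spectrally extremal minimal surfaces in $\mathbb{S}^3$ via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin, McGrath, and Stern proved that the minimal surfaces of large genus $\gamma$ in $\Sph^3$ obtained by maximizing the first eigenvalue on basic reflection surfaces have area at least that of Lawson's $\xi_{\gamma,1}$, and that the generic ones have area at least $8\pi-e^{-c\sqrt\gamma}$. We give a short proof. Every Dirichlet estimate it needs comes from one application of Jensen's formula, and the Neumann estimate comes from solving one Poisson equation. We also give direct proofs of their upper bounds and height estimate in $\Sph^3$, with no compactness arguments.
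\end{abstract}

\maketitle

\section{Introduction}

By work of Nadirashvili \cite{Nad}, metrics on a closed surface which are extremal for the normalized eigenvalue $\bar\lambda_1(M,g)=\lambda_1(M,g)\Area(M,g)$ come from minimal immersions into spheres. Karpukhin, Kusner, McGrath, and Stern \cite{KKMS} showed that imposing suitable reflection symmetries produces embedded minimal surfaces in $\Sph^3$, of every genus and with area below $8\pi$. These are natural test cases for Kusner's conjecture \cite{Kusner} that the Lawson surface $\xi_{\gamma,1}$ \cite{Lawson} has the least area among minimal surfaces of genus $\gamma$. Karpukhin, McGrath, and Stern \cite{KMS} verified the conjectured inequality for these examples in large genus. The purpose of this paper is to simplify their proof.

\subsection{Area estimates for $\bar\lambda_1$-extremal surfaces}

Let $M$ be a closed, connected, oriented surface of genus $\gamma$. A \emph{reflection} of $M$ is a smooth involution whose fixed set separates $M$. Let $\tau$ be a reflection which cuts $M$ into two halves of genus zero, and let $N$ be one closed half. It has
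\[
m:=\gamma+1
\]
boundary components. By a \emph{basic reflection pair} $(M,\Gamma)$ we mean such a surface together with a finite group of diffeomorphisms $\Gamma=\langle\tau\rangle\times G$, where $G$ is generated by reflections. Set
\[
\Lambda_1(M,\Gamma):=\sup\{\bar\lambda_1(M,g)\mid g\text{ is a $\Gamma$-invariant metric}\}.
\]
By \cite[Theorem 8.7]{KKMS}, $\frac12\Lambda_1(M,\Gamma)$ is the area of an equivariant minimal embedding $M\to\Sph^3$. This gives the estimates below their geometric meaning, but is not used in the proofs.

\begin{definition}[cf. {\cite[Definition 1.2]{KMS}}]
A $\tau$-invariant metric is \emph{equatorial} if it makes $N$ conformal to the complement in $\Sph^2$ of disks centered on a great circle. The pair $(M,\Gamma)$ is of \emph{Scherk type} if all $\Gamma$-invariant metrics are equatorial, and is \emph{generic} otherwise.
\end{definition}

The main theorem is the following.

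\begin{theorem}[{\cite[Theorem 1.4]{KMS}}]\label{Tlower}
There are $\gamma_0\in\mathbb N$ and $c>0$ such that every basic reflection pair of genus $\gamma\geq\gamma_0$ satisfies
\[
\tfrac12\Lambda_1(M,\Gamma)\geq\Area(\xi_{\gamma,1}).
\]
If in addition the pair is generic, then $\frac12\Lambda_1(M,\Gamma)\geq8\pi-e^{-c\sqrt\gamma}$.
\end{theorem}

As in \cite{KMS}, the task is to remove $m$ disks of radius $e^{-c\sqrt m}$ from $\Sph^2$, with prescribed symmetry, so that the first Dirichlet eigenvalue is at least $2$ and the first Neumann eigenvalue is nearly $2$. In \cite[Section 4]{KMS} the Dirichlet bound is proved separately for each of several families of domains, using bi-Lipschitz cell decompositions, trace inequalities, harmonic extensions, and Robin problems on caps.

Our observation is that if the Dirichlet eigenvalue is at most $2$, then the ground state $u$, extended by zero, makes $\mu=(\Delta+2)u$ a nonnegative measure. Jensen's formula bounds $u$ near a hole by the nearby mass of $\mu$. Pairing $\mu$ with a few explicit functions then gives a contradiction for all the configurations we need. The argument is indifferent to the exact positions of the holes and uses only their density along certain curves. This also shortens the analysis of the symmetry types.

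We include short proofs of the two companion results in $\Sph^3$.

\begin{theorem}[{\cite[Theorem 1.5]{KMS}}]\label{Tupper}
There are $c,C>0$ such that every $\tau$-invariant metric $g$ satisfies $\frac12\bar\lambda_1(M,g)\leq8\pi-e^{-Cm}$, and every equatorial one satisfies $\frac12\bar\lambda_1(M,g)\leq8\pi-c/m$. In particular, $\frac12\Lambda_1(M,\Gamma)$ obeys the first bound for all pairs and the second for pairs of Scherk type.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{KMS}}]\label{Theight}
There is $C>0$ such that if $N$ is a free boundary minimal surface of genus zero in the hemisphere $\Sph^3_+$, embedded by first eigenfunctions, then
\[
\int_N\dist_{\partial\Sph^3_+}\leq C\sqrt{1+|\chi(N)|}\,\sqrt{4\pi-\Area(N)}.
\]
\end{theorem}

In \cite{KMS}, Theorem \ref{Theight} rests on a spectral gap obtained by compactness. The Scherk-type upper bound is then deduced from it, using the existence of maximizers, a theorem of Montiel and Ros, and varifold compactness. Here the Scherk-type bound comes from a single test function, and a duality argument replaces the spectral gap. We do not treat the Steklov results of \cite{KMS}, or the faster rates obtained there for particular families.

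\subsection{Relation to earlier work}

The reduction to perforated spheres and the comparison with $\xi_{\gamma,1}$ are from \cite{KKMS,KMS}. The patterns of holes in Proposition \ref{Pdir} are adapted from \cite{KMS}, including the ring displaced from the equator by $m^{-1/2}$. The pattern with an equator and two poles goes back to Kapouleas \cite{Kap}. Logarithmically singular solutions of the Jacobi equation are the basis of his linearized doubling method, and they are studied from an electrostatic viewpoint by Chu and Stern \cite{ChuStern}. The formula for $\Delta+2$ applied to a support function is classical in convex geometry \cite{Schneider}, and the use of uniform extension operators for Neumann holes appears in \cite{RT}. Lemma \ref{Lstab} and the first bound of Theorem \ref{Tupper} follow \cite[Section 6]{KMS}, which builds on \cite{Hersch,KNPS,KS}.

Apart from classical facts, the proofs use only the symmetries of the Lawson surfaces and the theorem of Choe and Soret \cite{CS} that $\lambda_1(\xi_{\gamma,1})=2$.

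\subsection{Organization}
Section \ref{Sreform} passes to domains in $\Sph^2$. Section \ref{Sneu} contains the Neumann estimate. Section \ref{Sdir} contains the Dirichlet estimate and the proof of Theorem \ref{Tlower}. Section \ref{Sstab}, which is independent of Sections \ref{Sneu} and \ref{Sdir}, proves Theorems \ref{Tupper} and \ref{Theight}.

Throughout, $\Delta=\Div\nabla$, and $c,C$ are positive universal constants which may change from line to line. On $\Sph^2$ we write $z$ for the height function and $B_t(x)$ for geodesic disks. Areas $|\cdot|$, integrals, and norms refer to the round metric unless marked otherwise.

\section{Reformulation on the sphere}\label{Sreform}

Fix a $\Gamma$-invariant metric on $M$. A reflection in $G$ commutes with $\tau$. If it exchanged the two halves, its fixed curves would lie in those of $\tau$ and it would equal $\tau$. Hence $G$ preserves $N$.

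By Koebe's theorem, $N$ is conformal to the complement of $m$ round disks with disjoint closures in $\Sph^2$, uniquely up to M\"obius transformations. So $G$ acts by M\"obius transformations, and being finite it can be conjugated into $O(3)$. Its generators fix curves, so they become reflections in great circles. The centers of the disks form a $G$-invariant set $X$ of $m$ points, which we call the \emph{configuration} of the metric.

We recall the structure of finite reflection groups $G\leq O(3)$; see \cite{Hum}. Such a group is one of the following:
\begin{itemize}
\item a group generated by at most three reflections in coordinate planes;
\item $D_k$ or $\Z_2\times D_k$ with $k\geq3$, where $D_k$ is generated by reflections in $k$ equally spaced vertical planes and $\Z_2$ by the reflection in the equator;
\item one of the three Platonic groups.
\end{itemize}
The great circles fixed by reflections in $G$ are its \emph{mirrors}. They divide $\Sph^2$ into \emph{faces}, namely vertices, open edges, and open chambers. Fix a closed chamber $V$. It meets each orbit exactly once.

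A \emph{rearrangement} of $X$ is a $G$-invariant set $X'$ having as many points as $X$ in each face of $V$. Faces are connected, so $X$ can be moved to $X'$ through $G$-invariant sets of $m$ points. Shrinking the disks and extending this isotopy equivariantly identifies $(N,G)$ with
\[
\Omega_r(X'):=\Sph^2\setminus\bigcup_{x\in X'}B_r(x),
\]
for any $r$ such that the closed disks are disjoint. Write $\lambda_1^D$ and $\lambda_1^N$ for the first nonzero Dirichlet and Neumann eigenvalues.

\begin{lemma}\label{Ldouble}
Any such domain $\Omega=\Omega_r(X')$ satisfies
\[
\tfrac12\Lambda_1(M,\Gamma)\geq|\Omega|\min\{\lambda_1^D(\Omega),\lambda_1^N(\Omega)\}.
\]
\end{lemma}

\begin{proof}
Doubling $\Omega$ gives a continuous $\Gamma$-invariant metric on $M$ of area $2|\Omega|$. Splitting functions into odd and even parts shows that its first eigenvalue is the stated minimum. This metric is a uniform limit of smooth invariant metrics, and $\bar\lambda_1$ is continuous under uniform convergence.
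\end{proof}

Call $X$ \emph{exceptional} if it lies in a mirror, or if $G=D_k$ and $X$ is a single orbit.

\begin{lemma}\label{Lexc}
If $m\geq3$ and the configuration of some invariant metric is exceptional, then that metric is equatorial, and $\frac12\Lambda_1(M,\Gamma)\geq\Area(\xi_{\gamma,1})$.
\end{lemma}

\begin{proof}
If $X$ lies in a mirror, the metric is equatorial by definition. If $X$ is one $D_k$-orbit, the disks are congruent and centered on one parallel. A conformal dilation fixing the poles then puts their centers on the equator.

Next, $X$ can be rearranged into a regular $m$-gon on a great circle. A single $D_k$-orbit is moved to the equator, with its point in $V$ placed midway between the two sides if it lies on neither. If $X$ lies in a mirror, that mirror is $G$-invariant, since it is the only circle through $X$. We then space the points equally along its intersection with $V$, leaving half a gap at each endpoint not in $X$.

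So $\Gamma$ is a subgroup of $\langle\tau\rangle\times\Z_2\times D_m$, acting on the double of $\Omega_r(X')$ with $X'$ a regular $m$-gon. A fundamental domain for this larger group is a quadrilateral with angles $\frac\pi m,\frac\pi2,\frac\pi2,\frac\pi2$. The reflections in the two sides at the angle $\frac\pi m$ generate $D_m$, and those in the other two sides generate $\Z_2\times\Z_2$.

The reflection group $D_m\times\Z_2\times\Z_2$ of $\xi_{m-1,1}$ has a fundamental domain with the same description; see \cite{Lawson,KW}. (Each of Lawson's Plateau disks is cut into four triangles by its symmetries, and two triangles sharing a geodesic side form the quadrilateral.) The two surfaces are glued from their quadrilaterals by the same rule, so they are equivariantly diffeomorphic. Thus the Lawson metric is $\Gamma$-invariant, and it has $\bar\lambda_1=2\Area(\xi_{\gamma,1})$ by \cite{CS}.
\end{proof}

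\section{The Neumann estimate}\label{Sneu}

\begin{proposition}\label{Pneu}
Let $r\leq\frac12$ and suppose the disks $B_{2r}(x)$, $x\in X$, are disjoint. Then $\Omega=\Omega_r(X)$ and $\Dcal=\Sph^2\setminus\Omega$ satisfy $\lambda_1^N(\Omega)\geq2-C|\Dcal|^{1/4}$.
\end{proposition}

\begin{proof}
Let $u\in W^{1,2}(\Omega)$ have mean zero. Extend $u$ from each annulus $B_{2r}(x)\setminus B_r(x)$ to $B_r(x)$ by rescaling a fixed extension operator which preserves constants. By Poincar\'e's inequality on the annulus and scale invariance of the energy, the extension $\hat u$ satisfies $\|d\hat u\|_{L^2(\Dcal)}\leq C\|du\|_{L^2(\Omega)}$.

Solve $-\Delta w=u1_\Omega$ on $\Sph^2$. Since $\lambda_1(\Sph^2)=2$, we have $\|dw\|_{L^2}\leq2^{-1/2}\|u\|_{L^2(\Omega)}$. The $W^{2,2}$ estimate and Sobolev's inequality give $\|dw\|_{L^4}\leq C\|u\|_{L^2(\Omega)}$. Therefore
\begin{align*}
\|u\|_{L^2(\Omega)}^2=\int_{\Sph^2}\langle d\hat u,dw\rangle
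&\leq\|du\|_{L^2(\Omega)}\|dw\|_{L^2}+\|d\hat u\|_{L^2(\Dcal)}|\Dcal|^{1/4}\|dw\|_{L^4}\\
&\leq\big(2^{-1/2}+C|\Dcal|^{1/4}\big)\|du\|_{L^2(\Omega)}\|u\|_{L^2(\Omega)}.\qedhere
\end{align*}
\end{proof}

\section{The Dirichlet estimate}\label{Sdir}

We say that $X$ is \emph{$t$-dense along} $S\subset\Sph^2$ if every point of $S$ is within distance $t$ of $X$.

\begin{proposition}\label{Pdir}
For each $A\geq1$ there is $c_0>0$ such that the following holds for all large $m$. Let $r=e^{-c_0\sqrt m}$, and suppose the closed disks of radius $r$ about the points of $X$ are disjoint. Then $\lambda_1^D(\Omega_r(X))>2$ if $X$ has one of these patterns:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $X$ is $A/\sqrt m$-dense along $k\geq3$ equally spaced meridians, or along the orbit $GE$ of an edge $E$ of the chamber of a Platonic group $G$;
\item $X$ is $A/\sqrt m$-dense along the two circles $\{|z|=\frac12\}$;
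\item $X$ is $A/m$-dense along $\{z=0\}$ and comes within $\frac1{10}$ of both poles;
\item $X$ is $A/m$-dense along $\{z=-m^{-1/2}\}$ and comes within $\frac1{10}$ of the north pole.
\end{enumerate}
\end{proposition}

Put $L=\log(1/r)\geq1$, and suppose that $\Omega=\Omega_r(X)$ has $\lambda:=\lambda_1^D(\Omega)\leq2$. Let $u\geq0$ be a first eigenfunction, extended by zero to a Lipschitz function on $\Sph^2$. In the sense of distributions,
\[
\mu:=(\Delta+2)u=(2-\lambda)u\,dA+|du|\,ds|_{\partial\Omega}
\]
is a nonnegative measure. Scale $u$ so that
\[
\mu(\Sph^2)=1,\qquad\text{equivalently}\qquad\int_{\Sph^2}u=\tfrac12.
\]
We need two lemmas about $u$ and $\mu$. The holes enter only in the first.

\begin{lemma}\label{Ljensen}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $x\in X$ and $t\leq\frac\pi2$, the mean of $u$ over $B_t(x)$ is at most $L\mu(B_t(x))$.
\item If $X$ is $t$-dense along a circle or circular arc $S$, with $t\leq\frac\pi4$, then $\int_Su\,ds\leq CLt$.
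\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u(s)$ be the mean of $u$ over $\partial B_s(x)$. It vanishes for $s\leq r$. Since $\Delta u=\mu-2u\leq\mu$, the divergence theorem gives
\[
4s\,\bar u'(s)_+\leq2\pi\sin s\;\bar u'(s)_+\leq\mu(B_t(x))\qquad\text{for a.e. }s<t,
\]
where $a_+=\max\{a,0\}$. Hence $\bar u(s)\leq\frac14\log(\frac\pi{2r})\,\mu(B_t(x))\leq L\mu(B_t(x))$, which proves (i).

Since $\mu\geq0$, the $1$-homogeneous extension of $u$ is subharmonic on $\R^3\setminus\{0\}$. So $u(y)\leq Ct^{-2}\int_{B_t(y)}u$ for all $y\in\Sph^2$. For $y\in S$ choose $x\in X$ with $B_t(y)\subset B_{2t}(x)\subset B_{3t}(y)$. Then (i) gives $u(y)\leq CL\mu(B_{3t}(y))$. Integrate over $y\in S$ and apply Fubini's theorem, noting that $S$ meets any disk of radius $3t$ in length at most $Ct$. This proves (ii).
\end{proof}

\begin{lemma}\label{Ltest}
We have $\int z\,d\mu=0$ and $\int\sqrt{1-z^2}\,d\mu\geq\frac12$. Moreover,
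\begin{gather}
\int(\pm z-s)_+\,d\mu+2s\int_{\{\pm z>s\}}u\leq\int_{\{\pm z=s\}}u\,ds\qquad(0\leq s<1),\label{Ecap}\\
\frac12\leq\int z^2\,d\mu+3\int_{\{|z|>1/2\}}u.\label{Equad}
\end{gather}
If $W\subset\Sph^2$ is finite and $h=\max_{w\in W}\langle w,\cdot\rangle$, then
\begin{equation}\label{Esupp}
\int h\,d\mu=\sum_e|w_e-w_e'|\int_eu\,ds,
\end{equation}
where $e$ runs over the geodesic arcs across which the maximizer changes, from $w_e$ to $w_e'$.
\end{lemma}

\begin{proof}
If $\phi$ is Lipschitz and $(\Delta+2)\phi$ is a measure, then $\int\phi\,d\mu=\int u\,(\Delta+2)\phi$, since both sides equal $\int2u\phi-\langle du,d\phi\rangle$. The operator $\Delta+2$ annihilates linear functions, and
\begin{align*}
(\Delta+2)\sqrt{1-z^2}&=(1-z^2)^{-1/2}\geq1,\\
(\Delta+2)(z-s)_+&=-2s\,1_{\{z>s\}}+\sqrt{1-s^2}\;ds|_{\{z=s\}},\\
(\Delta+2)z^2&=2-4z^2\geq1-3\cdot1_{\{|z|>1/2\}}.
\end{align*}
Finally, $h$ is piecewise linear and its normal derivative jumps by $|w_e-w_e'|$ across $e$.
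\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdir}]
Suppose $\lambda\leq2$ and $1\leq L\leq\sqrt m$. In each case we show that
\begin{equation}\label{Egoal}
1\leq CL/\sqrt m,
\end{equation}
where in this proof $C$ may depend on $A$. This is false for $L=c_0\sqrt m$ with $c_0$ small.

(a) For the meridians, let $W$ be the regular $k$-gon on the equator with vertices midway between them. The arcs $e$ are the meridians, $|w_e-w_e'|\leq2\pi/k$, and $h\geq\cos(\frac\pi k)\sqrt{1-z^2}\geq\frac12\sqrt{1-z^2}$. By Lemmas \ref{Ltest} and \ref{Ljensen}(ii),
\[
\frac14\leq\int h\,d\mu\leq k\cdot\frac{2\pi}k\cdot\frac{CL}{\sqrt m}.
\]

For a Platonic group, let $w$ be the vertex of the triangle $V$ opposite $E$, and let $W=Gw$. The point of $W$ nearest to an interior point of a chamber is not separated from it by any mirror. Hence $h=\langle gw,\cdot\rangle$ on $gV$ for each $g\in G$. The reflections in the other two sides of $V$ fix $w$, so all arcs $e$ lie in $GE$. Also $W$ spans $\R^3$ and sums to zero, so $h\geq c$. There are finitely many choices of $(G,E)$, so \eqref{Esupp} gives $c\leq CL/\sqrt m$.

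(b) Adding the two inequalities \eqref{Ecap} with $s=\frac12$ gives
\[
\int(|z|-\tfrac12)_+\,d\mu+\int_{\{|z|>1/2\}}u\leq\frac{CL}{\sqrt m}.
\]
Since $z^2\leq\frac14+\frac32(|z|-\frac12)_+$, inequality \eqref{Equad} becomes $\frac12\leq\frac14+CL/\sqrt m$.

(c) and (d). Let $s=0$ in case (c) and $s=m^{-1/2}$ in case (d). By \eqref{Ecap} and Lemma \ref{Ljensen}(ii),
\begin{equation}\label{Ering}
\int(-z-s)_+\,d\mu+2s\int_{\{z<-s\}}u\leq\frac{CL}m.
\end{equation}
Since $\int z\,d\mu=0$, it follows that
\[
\int z^2\,d\mu\leq\int|z|\,d\mu=2\int(-z)_+\,d\mu\leq2s+\frac{CL}m\leq\frac C{\sqrt m}.
\]
If $x\in X$ is within $\frac1{10}$ of the north pole, then $\{z>\frac12\}\subset B_{\pi/3+1/10}(x)\subset\{z>\frac14\}$. So Lemma \ref{Ljensen}(i) gives
\[
\int_{\{z>1/2\}}u\leq CL\,\mu(\{z>\tfrac14\})\leq CL\int|z|\,d\mu\leq\frac{CL}{\sqrt m}.
\]
The same bound holds for $\int_{\{z<-1/2\}}u$, by the same argument in case (c) and by \eqref{Ering} in case (d). Now \eqref{Equad} gives \eqref{Egoal}.
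\end{proof}

\subsection{Symmetric configurations}

It remains to rearrange every nonexceptional configuration into one of the four patterns. The next lemma lets us send points to the boundaries of their faces without worrying about collisions.

\begin{lemma}\label{Lplace}
Let $m$ be large. For each $x\in X\cap V$ choose a target $y_x$ in the closure of the face containing $x$. Then $X$ has a rearrangement which comes within $1/m$ of every point of the orbits $Gy_x$, and whose points are at least $m^{-6}$ apart.
\end{lemma}

\begin{proof}
Since $X$ contains a point other than the poles, the list of groups shows that $|G|\leq4m$. So there are at most $4m$ mirrors. Angles between mirrors, lengths of edges, and distances from vertices to mirrors not containing them are all at least $c/m$.

Leave points at vertices where they are, and place the other points of $X\cap V$ one at a time. Suppose $x$ lies in a face $\Phi$ of dimension $d\in\{1,2\}$. Then $\Phi\cap B_{1/m}(y_x)$ has $d$-dimensional measure at least $cm^{-3}$; for $d=2$ this holds because $V$ is convex and $|V|\geq\pi/m$. The points of $\Phi$ within $m^{-6}$ of a mirror not containing $\Phi$, or of a point already placed, have measure at most $Cm^{-4}$. Move $x$ to a point of the first set outside the second.

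Now take orbits. Two of the resulting points at distance less than $m^{-6}$ would lie on the same mirrors and on the same side of all other mirrors. They would then lie in the same face, which the construction excludes.
\end{proof}

\begin{proposition}\label{Parr}
There is a universal $A$ such that, for large $m$, every nonexceptional configuration has a rearrangement with one of the patterns \emph{(a)--(d)} whose points are at least $m^{-6}$ apart.
\end{proposition}

\begin{proof}
By Lemma \ref{Lplace} it suffices to choose targets. Points we do not mention are their own targets.

\emph{Case 1: some $G$-invariant mirror contains at least $m/10$ points of $X$.} Take this mirror to be the equator, and space these points equally as in the proof of Lemma \ref{Lexc}. As $X$ is not exceptional, it has a point off the equator. All other mirrors pass through the poles, so the face of this point has a pole in its closure. Send the point to that pole. The orbit of the target consists of both poles, so we obtain (c).

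From now on assume that Case 1 does not hold.

\emph{Case 2: $G$ is generated by coordinate reflections.} There are at most three mirrors, all invariant. So at least half the points lie on no mirror, and at least $m/16$ lie in the interior of $V$. Make their targets $C/\sqrt m$-dense in $V$. This gives (b).

\emph{Case 3: $G$ is Platonic.} Boundedly many points are vertices. So for some edge $E$ of $V$, at least $cm$ points lie on $E$ or in the interior of $V$. Spreading them along $E$ gives (a).

\emph{Case 4: $G=D_k$ or $\Z_2\times D_k$, with $k\geq3$.} Ignore points at the poles and, for $\Z_2\times D_k$, points on the equator. At least $m/2$ points remain, and they form $n\geq m/(8k)$ orbits. The point of $V$ in such an orbit lies in the interior of $V$ or on one of its two meridional sides.

If $k\leq\sqrt m$, at least $n/2\geq\sqrt m/16$ of these points can be spread along the same side. The orbit of that side consists of $k$ equally spaced meridians, so we obtain (a).

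If $k>\sqrt m$, note that each of the $n$ orbits can be sent to any height, where it contains $k$ equally spaced points of a parallel. This gives (b) if $n\geq2$ or $G=\Z_2\times D_k$. Otherwise $G=D_k$ and $n=1$, so $m\leq2k+2$. Since $X$ is not a single orbit, it contains a pole, say the north pole. Sending the nonpolar orbit to height $-m^{-1/2}$ gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlower}]
Choose an invariant metric, taking a nonequatorial one if the pair is generic, and let $X$ be its configuration. If $X$ is exceptional, then by Lemma \ref{Lexc} the pair is not generic and $\frac12\Lambda_1(M,\Gamma)\geq\Area(\xi_{\gamma,1})$.

Otherwise let $X'$ be given by Proposition \ref{Parr}, and let $\Omega=\Omega_r(X')$ with $r=e^{-c_0\sqrt m}$. For large $m$ we have $4r<m^{-6}$, so Propositions \ref{Pneu} and \ref{Pdir} apply, with $|\Dcal|\leq\pi me^{-2c_0\sqrt m}$. Lemma \ref{Ldouble} gives, for large $\gamma$,
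\[
\tfrac12\Lambda_1(M,\Gamma)\geq(4\pi-|\Dcal|)(2-C|\Dcal|^{1/4})\geq8\pi-e^{-c\sqrt\gamma}.
\]
For large $\gamma$ this exceeds $\Area(\xi_{\gamma,1})$, because $\Area(\xi_{\gamma,1})\leq8\pi-c/\gamma$. The last inequality follows from the expansion $\Area(\xi_{\gamma,1})=8\pi-4\pi\log2/\gamma+O(\gamma^{-2})$ of Heller, Heller, and Traizet \cite{HHT}. Remark \ref{Rlawson} gives an elementary proof.
\end{proof}

\section{Stability and the upper bounds}\label{Sstab}

Let $g$ be a $\tau$-invariant metric, scaled so that $\lambda_1(M,g)=2$. Then $\lambda_1^D(N,g)\geq2$ and $\lambda_1^N(N,g)\geq2$. Set
\[
\delta:=4\pi-|N|_g,\qquad\text{so that}\qquad\tfrac12\bar\lambda_1(M,g)=8\pi-2\delta.
\]
Identify $N$ conformally with $\Omega=\Sph^2\setminus\Dcal$, where $\Dcal=\bigcup_{j=1}^mB_{r_j}(x_j)$. By Hersch's lemma \cite{Hersch}, after a M\"obius transformation the inclusion $I\colon\Omega\to\R^3$ satisfies $\int_\Omega I\,dA_g=0$. For scalar or vector-valued functions put
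\[
Q(f,h):=\int_\Omega\langle df,dh\rangle-2\int_\Omega\langle f,h\rangle\,dA_g,\qquad Q(f):=Q(f,f).
\]
Then $Q(f)\geq0$ if $f$ has $g$-mean zero or vanishes on $\partial\Omega$. We write $\|\cdot\|$ and $\|\cdot\|_{1,2}$ for the round $L^2(\Omega)$ and $W^{1,2}(\Omega)$ norms.

\begin{lemma}\label{Lstab}
We have $\sum r_j^2\leq|\Dcal|\leq\delta$ and $Q(z)\leq2\delta$. For all $Y\in W^{1,2}(\Omega,\R^3)$ and $f\in W^{1,2}(\Omega)$,
\begin{gather}
|Q(I,Y)|\leq\sqrt{2\delta}\,\|dY\|,\label{Ecs}\\
\Big|\int_\Omega f\,dA_g-\int_\Omega f\Big|\leq C\sqrt\delta\,\|f\|_{1,2}.\label{Emeas}
\end{gather}
\end{lemma}

\begin{proof}
The values of $Q$ on the three coordinate functions are nonnegative, and their sum is $Q(I)=2|\Omega|-2|N|_g=2\delta-2|\Dcal|$. Together with $|B_r|\geq r^2$, this gives the first claims. Subtracting the $g$-mean from $Y$ changes neither side of \eqref{Ecs}, which then follows from the Cauchy--Schwarz inequality for $Q$. Taking $Y=fI$ gives \eqref{Emeas}.
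\end{proof}

\begin{proof}[Proof of Theorem \ref{Tupper}]
Suppose that $\delta\leq e^{-Km}$. Let $\phi$ be the logarithmic cutoff which vanishes within distance $\delta^{1/2}$ of $\{x_1,\dots,x_m\}$ and equals $1$ beyond distance $\delta^{1/4}$. It vanishes on $\partial\Omega$ and satisfies $\|d\phi\|^2\leq Cm/|\log\delta|\leq C/K$. By \eqref{Emeas}, $\int\phi^2\,dA_g\geq4\pi-Cm\sqrt\delta$. For a large universal $K$ this contradicts $Q(\phi)\geq0$, which proves the first bound.

Now let $g$ be equatorial. Then some circle meets all the disks, and after a rotation it is $\{z=s\}$. Put $h=|z-s|$. Since $z$ has $g$-mean zero, $Q(h)=Q(z-s)\leq Q(z)\leq2\delta$. For $\epsilon>0$ consider
\[
\phi:=\min\{h+\epsilon,\ 2\,\dist(\cdot,\Dcal)\},
\]
which is $2$-Lipschitz and vanishes on $\partial\Omega$.

Write $d_j=\dist(\cdot,B_{r_j}(x_j))$, so that $h\leq d_j+2r_j$. Wherever $\phi\neq h+\epsilon$, some $j$ has $2d_j<h+\epsilon$. For this $j$ we get $d_j<2r_j+\epsilon$ and $h+\epsilon<4r_j+2\epsilon$. So $\{\phi\neq h+\epsilon\}$ has round area at most $C(\delta+m\epsilon^2)$, and $(h+\epsilon)^2\leq C(\delta+\epsilon^2)$ on it. Since $|N|_g\leq4\pi$, it follows that
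\[
0\leq Q(\phi)\leq Q(h+\epsilon)+C(\delta+m\epsilon^2)\leq-4\epsilon\int_\Omega h\,dA_g+C(\delta+m\epsilon^2).
\]
Taking $\epsilon=\sqrt{\delta/m}$ gives $\int h\,dA_g\leq C\sqrt{m\delta}$. On the other hand $\int_{\Sph^2}h\geq2\pi$, so \eqref{Emeas} gives $\int h\,dA_g\geq2\pi-C\sqrt\delta$. Hence $m\delta\geq c$.
\end{proof}

\begin{remark}\label{Rlawson}
For the action described in the proof of Lemma \ref{Lexc}, the reflection generating the $\Z_2$ factor of $\Z_2\times D_m$ preserves every boundary component of $N$. So the configuration of the Lawson metric lies in a mirror, and that metric is equatorial. Theorem \ref{Tupper} and \cite{CS} therefore give $\Area(\xi_{\gamma,1})=\frac12\bar\lambda_1(\xi_{\gamma,1})\leq8\pi-c/m$.
\end{remark}

\subsection{Distance to the equator}

Let $F=(F_1,\dots,F_4)\colon N\to\Sph^3_+=\{x_4\geq0\}$ be an embedding as in Theorem \ref{Theight}, and let $g$ be the induced metric. The hypothesis means that the double of $N$ has $\lambda_1=2$, so the preceding notation applies. The functions $F_1,F_2,F_3$ are Neumann eigenfunctions and $F_4$ is a Dirichlet eigenfunction, all with eigenvalue $2$. The theorem is trivial if $\delta>1$, so assume $\delta\leq1$.

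\begin{lemma}\label{Laffine}
For $i=1,2,3$ there is an affine function $\ell_i$ on $\R^3$, with coefficients bounded by $C$, such that $\|F_i-\ell_i\|_{1,2}\leq C\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $\ell_i=a+\langle b,I\rangle$ be the projection of $F_i$ onto affine functions in the round $L^2(\Omega)$, and let $f=F_i-\ell_i$. Affine functions satisfy $\|\ell\|_{L^2(\Sph^2)}^2\geq\pi\sup\ell^2$, and $|\Dcal|\leq1$. So $|a|$, $|b|$, and $\sup|f|$ are at most $C$. Put $\eta=\sqrt\delta\,\|f\|_{1,2}$.

Since $Q(F_i,f)=0$, we have $Q(f)=2a\int f\,dA_g-Q(I,fb)$. As $\int_\Omega f=0$, Lemma \ref{Lstab} gives $Q(f)\leq C\eta$. Applying \eqref{Emeas} to $f^2$ then gives
\begin{equation}\label{Eup}
\|df\|^2\leq2\|f\|^2+C\eta.
\end{equation}

For an inequality in the other direction, solve $-\Delta w=f1_\Omega$ on $\Sph^2$. The right side is orthogonal to spherical harmonics of degrees $0$ and $1$, so $\|dw\|^2\leq\frac16\|f\|^2$. Elliptic estimates give $\|\nabla^2w\|\leq C\|f\|$ and $\sup|dw|\leq C\sup|f|\leq C$. Hence the tangent field $Y=f\nabla w$ has $\|dY\|\leq C\|f\|_{1,2}$. Since $Y\perp I$,
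\[
Q(I,Y)=\int_\Omega\Div Y=\int_\Omega\langle df,dw\rangle-\|f\|^2.
\]
By \eqref{Ecs}, $\|f\|^2\leq6^{-1/2}\|df\|\|f\|+C\eta$, and so $6\|f\|^2\leq\|df\|^2+C\eta$. With \eqref{Eup} this yields $\|f\|_{1,2}^2\leq C\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theight}]
The set $U=\Omega\cap\bigcup_jB_{2r_j}(x_j)$ has round area at most $C\delta$. Since $\sum_{i\leq3}|dF_i|_g^2=2-|dF_4|_g^2\geq1$, conformal invariance of the energy and Lemma \ref{Laffine} give
\[
|U|_g\leq\sum_{i\leq3}\int_U|dF_i|^2\leq C\delta.
\]
On $\Omega$ define $\psi=\max_j\big(2-\dist(\cdot,x_j)/r_j\big)_+$. It takes values in $[0,1]$, equals $1$ on $\partial\Omega$, vanishes outside $U$, and has $\|d\psi\|^2\leq Cm$. The identity $Q(F_4,1-\psi)=0$ gives
\[
2\int F_4\,dA_g=2\int\psi F_4\,dA_g-\int\langle d\psi,dF_4\rangle\leq2|U|_g+C\sqrt{m|U|_g}\leq C\sqrt{m\delta}.
\]
The theorem follows, since $\dist_{\partial\Sph^3_+}\leq\frac\pi2x_4$ and $m=2-\chi(N)$.
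\end{proof}

\end{document}
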